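\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conditionA}{Condition A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Averaging with measurable coefficients]{Optimal averaging and normal deviations for slow-fast stochastic reaction-diffusion systems with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

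\begin{abstract}
We prove the averaging principle with strong order $1/2$ for fully coupled slow-fast reaction-diffusion systems on an interval, driven by space-time white noise, whose reaction terms are merely bounded and measurable. Neither continuity nor dissipativity is assumed. The normalized error has a conditionally Gaussian limit, and the order $1/2$ is exact whenever the slow reaction term depends on the fast variable. An example shows that the estimate fails at every negative order of regularity.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tX^\eps&=\partial_\xi^2X^\eps+b(\xi,X^\eps,Y^\eps)+\dot W^1,\\
\partial_tY^\eps&=\frac1\eps\big[\partial_\xi^2Y^\eps+f(\xi,X^\eps,Y^\eps)\big]+\frac1{\sqrt\eps}\dot W^2
\end{aligned}\right.
\end{equation}
on $\cO=(0,\pi)$ with Dirichlet boundary conditions. Both unknowns take values in $\R^d$, the parameter $\eps\in(0,1]$ separates the two time scales, and $\dot W^1,\dot W^2$ are independent space-time white noises. The reaction terms $b$ and $f$ are bounded Borel functions.

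The averaging principle asserts that $X^\eps$ approaches the solution $\bar X$ of a closed equation, in which $b$ is integrated against the equilibrium of the fast motion. It goes back to Khasminskii \cite{K} for stochastic differential equations, and to Cerrai and Freidlin \cite{CF} and Cerrai \cite{C1} for reaction-diffusion equations. For regular coefficients the error has strong order $1/2$ and satisfies a central limit theorem; see \cite{Br,C2,GSX,WR}.

Much less is known for irregular coefficients. Sun, Xie and Xie \cite{SXX} proved strong convergence in a Hilbert space for bounded H\"older drifts. Their fast drift is Lipschitz in the fast variable, with a constant below the spectral gap, and their estimate gives a small power of $\eps$. They explain in \cite[Remark 3.7]{SXX} why their argument needs the Lipschitz condition. R\"ockner, Xie and Yang \cite{RXY} obtained order $1/2$ and normal deviations for trace class noise, with coefficients that are H\"older in the fast variable but twice differentiable in the slow one. Cerrai and Zhu \cite{CZ} allow continuous unbounded slow reaction terms and identify the weak limit points, for a Lipschitz and dissipative fast drift. In finite dimension, Veretennikov \cite{V} proved convergence when the slow drift is measurable in the slow variable. The strong order in \cite{RSX,RX} for $\alpha$-H\"older coefficients is $(\alpha\wedge1)/2$, which vanishes with $\alpha$.

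All of these rates rely on regularity in the slow variable. Our purpose is to show that for \eqref{sys} no regularity is needed. For all initial values in $L^2$ and all $p\ge1$, we prove that
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|_{L^2}^p\le C\eps^{p/2},
\]
where $C$ depends on $b$ and $f$ only through their supremum norms. We also prove that $(X^\eps-\bar X)/\sqrt\eps$ converges in law, although the averaged drift may be discontinuous. The limit is nonzero unless $b$ does not depend on the fast variable. Finally, the supremum norm cannot be replaced by a H\"older--Besov norm of any negative order. Thus both the rate and the regularity class are optimal. To our knowledge, these are the first rate and the first central limit theorem for slow-fast SPDEs with measurable coefficients.

The mechanism is averaging in space. The solution is as rough in $\xi$ as a Brownian path, and this makes the spatial integral of a measurable function of the solution behave like a $1/2$-H\"older functional. Half a derivative turns out to be exactly what order $1/2$ requires. Pointwise smoothing by space-time white noise is classical \cite{GP,BM,ABLM}, and a gain of time regularity in weak spatial norms was exploited for numerical schemes in \cite{DGK}. We combine these effects with the Poisson equation method \cite{PV,RXY}, with forward and backward martingales in the spirit of Lyons and Zheng \cite{LZ}, and with the Zvonkin transformation in the form of \cite{DF,DFPR}, which was applied to averaging for SPDEs in \cite{SXX}.

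Section 2 states the results and outlines the argument. Section 3 contains the proofs. Section 4 gives examples, including the one that shows optimality of the regularity class.

The letters $C$ and $c$ stand for positive constants whose values may vary. They may depend on $d$, on the bound $K$ below, on the exponents involved, and on $T,|x_0|,|y_0|$. They never depend on $\eps$ or on the Fourier index $k$.

\section{Notations and main results}

\subsection{Notations and assumptions}

Let $H=L^2(\cO;\R^d)$, with inner product $\la\cdot,\cdot\ra$ and norm $|\cdot|$. Operator norms are written $\|\cdot\|$. Let $A$ be the Dirichlet Laplacian and $(e_k)$ its sine basis. Then $Ae_k=-\lambda_ke_k$ with $\lambda_1=1$, $\lambda_k\asymp k^2$ and $\sup_\xi|e_k(\xi)|\le1$. We use the two mutually dual norms
\[
|h|_\pm=|(-A)^{\pm3/8}h|.
\]
There is a single assumption.

\begin{conditionA}
The functions $b,f:\cO\times\R^d\times\R^d\to\R^d$ are Borel, and $|b|,|f|\le K$.
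\end{conditionA}

Put $B(x,y)(\xi)=b(\xi,x(\xi),y(\xi))$ and $F(x,y)(\xi)=f(\xi,x(\xi),y(\xi))$. These are bounded Borel maps from $H\times H$ to $H$, and \eqref{sys} reads
\begin{equation}\label{main}
\left\{\begin{aligned}
dX^\eps_t&=[AX^\eps_t+B(X^\eps_t,Y^\eps_t)]dt+dW^1_t,&X^\eps_0&=x_0,\\
dY^\eps_t&=\eps^{-1}[AY^\eps_t+F(X^\eps_t,Y^\eps_t)]dt+\eps^{-1/2}dW^2_t,&Y^\eps_0&=y_0.
\end{aligned}\right.
\end{equation}
A solution is a continuous adapted mild solution on some filtered probability space carrying independent cylindrical Wiener processes $W^1,W^2$. By Girsanov's theorem it exists and is unique in law. Our results hold for every solution.

Let $Z^x_t=e^{tA}x+\int_0^te^{(t-s)A}dW_s$ be the Ornstein--Uhlenbeck process. Its semigroup is $T_t$, its generator is $\cL$, and its invariant measure is $\gamma=N(0,\frac12(-A)^{-1})$. We write $|g|_n$ for the norm of $L^n(\gamma)$, and $|g|_{n,\pm}$ for the $L^n(\gamma)$ norm of $|g|_\pm$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

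For $x\in H$, let $P^x_t$ be the semigroup of the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+F(x,Y_t)]dt+dW_t.
\end{equation}
It has a unique invariant probability measure $\mu^x$ (Lemma \ref{poisson}). Define $\bar B(x)=\int B(x,y)\mu^x(dy)$. Define a bounded nonnegative operator $\Sigma(x)$ by
\begin{equation}\label{Sigma}
\la\Sigma(x)h,h\ra=2\int_0^\infty\mu^x\big(G_h\,P^x_tG_h\big)dt,\qquad G_h=\la B(x,\cdot)-\bar B(x),h\ra .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume Condition A and let $x_0,y_0\in H$. The averaged equation
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]dt+dW^1_t,\qquad\bar X_0=x_0,
\end{equation}
has a pathwise unique strong solution. For all $p\ge1$ and $T>0$ there is $C=C(p,T,d,K,|x_0|,|y_0|)$ such that
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p\le C\eps^{p/2},\qquad\eps\in(0,1].
\]
\end{theorem}

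The fluctuations should be governed by
\begin{equation}\label{formal}
d\eta_t=[A\eta_t+D\bar B(\bar X_t)\eta_t]dt+\Sigma(\bar X_t)^{1/2}d\tilde W_t,\qquad\eta_0=0,
\end{equation}
where $\tilde W$ is a cylindrical Wiener process independent of $W^1$. Since $D\bar B$ need not exist, we read this equation in Zvonkin coordinates, as is done for the Euler scheme in \cite{DGL}. For a large $\lambda$, Lemma \ref{zvonkin} provides $u_k\in C_b^2(H)$ with
\begin{equation}\label{uk}
(\lambda+\lambda_k)u_k-\cL u_k-\la\bar B,Du_k\ra=\la\bar B,e_k\ra .
\end{equation}
A formal application of It\^o's formula removes $D\bar B$ from \eqref{formal} and gives, for all $k$,
\begin{equation}\label{limit}
\begin{aligned}
\la\eta_t,e_k+Du_k(\bar X_t)\ra=\int_0^te^{-\lambda_k(t-s)}\Big[&(\lambda+2\lambda_k)\la Du_k(\bar X_s),\eta_s\ra ds+\la D^2u_k(\bar X_s)\eta_s,dW^1_s\ra\\
&+\big\la\Sigma(\bar X_s)^{1/2}(e_k+Du_k(\bar X_s)),d\tilde W_s\big\ra\Big].
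\end{aligned}
\end{equation}
We take \eqref{limit} as the definition of \eqref{formal}.

\begin{theorem}\label{thm2}
Assume Condition A and let $x_0,y_0\in H$, $T>0$. Equation \eqref{limit} has a unique continuous adapted solution $\eta$ for which $\sup_{t\le T}|\eta_t|$ has all moments. Given $W^1$, it is centered Gaussian. As $\eps\to0$,
\[
\Big(\bar X,\frac{X^\eps-\bar X}{\sqrt\eps}\Big)\longrightarrow(\bar X,\eta)\qquad\text{in law in }C([0,T];H)^2.
\]
Unless $b(\xi,z,z')$ agrees almost everywhere with a function of $(\xi,z)$, we have for every $p\ge1$
\[
\lim_{\eps\to0}\eps^{-p/2}\,\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p=\E\sup_{t\le T}|\eta_t|^p>0 .
\]
\end{theorem}

\begin{remark}
The drift $\bar B$ is nonlocal and may be discontinuous. Strong well-posedness of \eqref{avg} from every $x_0$ is therefore not covered by \cite{DF,ABGS}, which need H\"older drifts, or by \cite{DFPR}, which treats almost every initial value.
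\end{remark}

\begin{remark}
The proofs use that the space dimension is one, that the noise is white and additive, and that the reaction terms are local. The results do not contain the abstract theorems for coloured noise in \cite{SXX,RXY}.
\end{remark}

\subsection{Idea of proof}

The fast motion reacts to $X^\eps$ with a lag of order $\eps$. Its law therefore differs from $\mu^{X^\eps_t}$ by an amount governed by $F(X^\eps_t,\cdot)-F(X^\eps_{t-\eps},\cdot)$. For measurable $f$, no rate is available for this increment in $H$. We proceed in three stages.

First, the fast semigroup is smoothing, so the increment only has to be measured in the weak norm $|\cdot|_-$. In that norm it has size $\eps^{1/4}$, because of averaging in space.

Second, errors of size $\eps^{1/4}$ cancel to first order. We freeze the slow variable in the Poisson equation on a time grid of mesh $\eps$. The systematic part of the remainder then consists of products of two increments, which have size $\eps^{1/2}$, and of an antisymmetric function of consecutive values of $X^\eps$. After a change of measure, $X^\eps$ is almost reversible, and the antisymmetric part is almost the sum of a forward and a backward martingale. For fixed $f$, Lebesgue's differentiation theorem improves the products to $o(\eps^{1/2})$. This gives the central limit theorem.

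Third, $\bar B$ inherits the same half derivative. The Zvonkin transformation is then twice differentiable, and Gronwall's inequality applies without loss of rate.

\section{Proof of main results}

Subsection 3.1 treats the Ornstein--Uhlenbeck process, Subsection 3.2 the fast equation, and Subsection 3.3 the averaged equation. The central estimate is proved in Subsection 3.4, and the two theorems are deduced in Subsections 3.5 and 3.6. Condition A is in force throughout.

\subsection{Some estimates for the Ornstein--Uhlenbeck process}

The law of $Z^x_t$ is $N(e^{tA}x,Q_t)$, where $Q_t=\frac12(-A)^{-1}(I-e^{2tA})$. For bounded Borel $h$ we have $T_th\in C_b^\infty(H)$, and the Cameron--Martin formula expresses its derivatives as expectations of $h(Z^x_t)$ times centered weights \cite[Section 6.2]{DZ}. Since $\|Q_t^{-1/2}e^{tA}\|\le t^{-1/2}$ and $\|(-A)^{3/8}Q_t^{-1/2}e^{tA}\|\le Ct^{-7/8}$, the Cauchy--Schwarz inequality gives
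\begin{equation}\label{grad}
t^{1/2}|DT_th(x)|+t^{7/8}|DT_th(x)|_++t\|D^2T_th(x)\|\le C\Var\big(h(Z^x_t)\big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{gradn}
t^{1/2}|DT_th|_n+t^{7/8}|DT_th|_{n,+}\le C|h|_n,\qquad n\ge2.
\end{equation}
The law of $Z^x_t$ is equivalent to $\gamma$. Because $Q_t\le Q_\infty$, its density $m_{t,x}$ is at most $\det(Q_\infty Q_t^{-1})^{1/2}\exp\la Q_\infty^{-1}e^{tA}x,\cdot\ra$. Hence
\begin{equation}\label{mehler}
\sup\{|m_{t,x}|_n:t\ge t_0,\ |x|\le R\}<\infty\qquad\text{for all }t_0>0\text{ and }R,n<\infty.
\end{equation}

\begin{lemma}\label{ito}
Let $dV_r=(AV_r+\beta_r)dr+dW_r$ on $[s,t]$, with $\beta$ bounded and progressive.

(i) Let $g$ and $h$ be Borel, with $g$ bounded and $\|h_r\|_\infty\le C(t-r)^{-1/2}$. Put $w_r=T_{t-r}g+\int_r^tT_{r'-r}h_{r'}dr'$. Then
\[
g(V_t)=w_s(V_s)+\int_s^t\big(\la Dw_r(V_r),\beta_r\ra-h_r(V_r)\big)dr+\int_s^t\la Dw_r(V_r),dW_r\ra,
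\]
and the last term is a square integrable martingale.

(ii) The formula $du(V_r)=(\cL u(V_r)+\la Du(V_r),\beta_r\ra)dr+\la Du(V_r),dW_r\ra$ holds for $u=\int_0^\infty e^{-\alpha r}T_rh\,dr$, where $\alpha>0$, $h$ is bounded and $\cL u:=\alpha u-h$. It also holds for every $u$ in the domain of $\cL$ in $L^4(\gamma)$, provided the laws of $V_r$ have densities bounded in $L^2(\gamma)$.
\end{lemma}

\begin{proof}
Suppose $\beta=0$ and $h=0$. For smooth cylindrical $g$, part (i) is It\^o's formula. It extends to bounded $g$ by approximation in $L^2$ of the law of $V_t$, using \eqref{grad} and the It\^o isometry. Apply this to each $h_{r'}$ and use the stochastic Fubini theorem to obtain (i) for $\beta=0$. The martingale is then bounded, so its bracket has all moments. Girsanov's theorem gives the general case.

The first claim in (ii) follows from (i) and $u=T_\tau u-\int_0^\tau T_r\cL u\,dr$. For the second, approximate $u-\cL u$ in $L^4(\gamma)$ by bounded functions and use \eqref{gradn}.
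\end{proof}

The next lemma is the source of the half derivative.

\begin{lemma}\label{key}
Let $g:\cO\times\R^d\to[-1,1]$ be Borel and $h(x)=\int_\cO g(\xi,x(\xi))d\xi$. For all $p\ge2$, $x\in H$ and $\sigma>0$,
\[
\|h(Z^x_\sigma)-T_\sigma h(x)\|_p\le C_p\,\sigma^{1/4}.
\]
Moreover, $\int\Var(h(Z^x_\sigma))\gamma(dx)=o(\sqrt\sigma)$ as $\sigma\to0$.
\end{lemma}

\begin{proof}
We may assume $\sigma\le1$. Let $p_t(\xi,\xi')$ be the Dirichlet heat kernel and $\delta(\xi)=\xi\wedge(\pi-\xi)$. Domain monotonicity and scaling give $p_t(\xi,\xi)\ge ct^{-1/2}$ for $t\le\delta(\xi)^2$. So each component of $Z^x_s(\xi)$ has variance
\begin{equation}\label{var}
v_s(\xi)=\int_0^sp_{2r}(\xi,\xi)dr\ge c\,\big(\sqrt s\wedge\delta(\xi)\big).
\end{equation}
Let $g_v(\xi,\cdot)$ be the convolution of $g(\xi,\cdot)$ with $N(0,vI)$. Then $|\nabla g_v|\le v^{-1/2}$ and $T_sh(x)=\int g_{v_s(\xi)}(\xi,e^{sA}x(\xi))d\xi$. Hence
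\[
DT_sh(x)=e^{sA}w,\qquad w(\xi)=\nabla g_{v_s(\xi)}\big(\xi,e^{sA}x(\xi)\big).
\]
The restriction of $w$ to $\{\delta<\sqrt s\}$ has $L^1$ norm at most $Cs^{1/4}$, and $\|e^{sA}\|_{L^1\to L^2}\le Cs^{-1/4}$. Therefore
\begin{equation}\label{keygrad}
|DT_sh(x)|^2\le C+2\int_{\{\delta\ge\sqrt s\}}|w(\xi)|^2d\xi\le Cs^{-1/2},\qquad s\le1.
\end{equation}
By Lemma \ref{ito}, $h(Z^x_\sigma)-T_\sigma h(x)$ is a stochastic integral with bracket at most $C\int_0^\sigma s^{-1/2}ds$. This proves the first claim.

The integral in the second claim equals $\int_0^\sigma|DT_sh|_2^2\,ds$, so it suffices to show $\sqrt s\,|DT_sh|_2^2\to0$. Fix $\xi$. The quantity $v|\nabla g_v(\xi,z)|^2$ is at most $1$, and tends to $0$ as $v\to0$ at every Lebesgue point $z$ of $g(\xi,\cdot)$. Under $\gamma$, the law of $e^{sA}x(\xi)$ converges in total variation to a nondegenerate Gaussian law. Thus the $\gamma$-integral of $v_s(\xi)|w(\xi)|^2$ tends to $0$. Now use \eqref{var}, \eqref{keygrad} and dominated convergence in $\xi$.
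\end{proof}

Write $F^x=F(x,\cdot)$ and $B^x=B(x,\cdot)$. For $n\ge4$ define pseudo-metrics on $H$ by
\begin{align*}
\mathsf f_n(x,x')&=|F^x-F^{x'}|_{n,-},\qquad\mathsf f=\mathsf f_4,\\
\mathsf d_{n,k}(x,x')&=|x-x'|+\mathsf f_n(x,x')+|B^x-B^{x'}|_{n,-}+|\la B^x-B^{x'},e_k\ra|_n .
\end{align*}
For fixed $y$ and $l$, the functionals $\la F(\cdot,y),e_l\ra$ and $\la B(\cdot,y),e_l\ra$ have the form considered in Lemma \ref{key}, with $|g|\le K$. Also $\sum_l\lambda_l^{-3/4}<\infty$ and $\operatorname{Tr}Q_\sigma\le C\sqrt\sigma$. If $\tilde Z^x_\sigma$ is an independent copy of $Z^x_\sigma$, Minkowski's inequality therefore gives
\begin{equation}\label{camp}
\|\mathsf d_{n,k}(Z^x_\sigma,\tilde Z^x_\sigma)\|_p\le C_{n,p}\,\sigma^{1/4}\qquad\text{for all }x,\sigma,k,p .
\end{equation}
By the second part of Lemma \ref{key} and dominated convergence in $l$ and $y$, the quantity $\sigma^{-1/4}|F(Z^x_\sigma,y)-F(\tilde Z^x_\sigma,y)|_-$ tends to $0$ in mean square when $x,y$ are independent with law $\gamma$. Its higher moments are bounded, so
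\begin{equation}\label{little}
\int\E\,\mathsf f(Z^x_\sigma,\tilde Z^x_\sigma)^p\,\gamma(dx)=o(\sigma^{p/4})\qquad\text{for all }p\ge1.
\end{equation}

We next show that $Z=Z^{x_0}$ is almost reversible on the time scale $\eps$. Define the decreasing function
\[
\vartheta(m)=\sqrt\eps\,\big(m^{-3/4}+|Ae^{mA/2}x_0|\big),\qquad m>0 .
\]
Note that $\vartheta(m)\le1/2$ implies $m\ge2\eps^{2/3}\ge2\eps$.

\begin{lemma}\label{rev}
For each $p\ge2$ there is $c_p\in(0,1/2]$ with the following property. If $\vartheta(m)\le c_p$ and $0<\sigma\le\eps$, then the law of $(Z_m,Z_{m-\sigma})$ has a density $\ell$ with respect to the law of $(Z_m,Z_{m+\sigma})$, and
\[
\|\ell(Z_m,Z_{m+\sigma})-1\|_p\le C_p\,\vartheta(m).
\]
\end{lemma}

\begin{proof}
The Fourier modes are independent. Fix $k$ and put $q(t)=(1-e^{-2\lambda_kt})/(2\lambda_k)$ and $x_k=\la x_0,e_k\ra$. On the $k$th mode of a pair $(w,z)$ use the coordinates
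\[
\zeta=\frac{w_k-e^{-\lambda_km}x_k}{\sqrt{q(m)}},\qquad\zeta'=\frac{z_k-e^{-\lambda_k\sigma}w_k}{\sqrt{q(\sigma)}} .
\]
For the pair $(Z_m,Z_{m+\sigma})$ these are independent standard normal variables. For the pair $(Z_m,Z_{m-\sigma})$, Gaussian conditioning gives $\zeta'=a_k-\tau_k\zeta+\sqrt{1-\kappa_k}\,\zeta''$. Here $\zeta,\zeta''$ are independent standard normal variables and
\begin{gather*}
a_k=2\lambda_k\sqrt{q(\sigma)}\,e^{-\lambda_k(m-\sigma)}x_k,\qquad
\kappa_k=e^{-2\lambda_k(m-\sigma)}\frac{q(\sigma)}{q(m)},\\
\tau_k=\kappa_ke^{-\lambda_k\sigma}\sqrt{q(m)/q(\sigma)}\le\sqrt{\kappa_k}.
\end{gather*}
We have $q(\sigma)\le\sigma\le m/2$ and $1/q(m)\le2\lambda_k+1/m$. Hence $\sum a_k^2\le4\eps|Ae^{mA/2}x_0|^2$ and $\sum\kappa_k\le C\eps m^{-3/2}$.

After a rotation in each mode, we are comparing $\bigotimes N(a_i',1+s_i)$ with $\bigotimes N(0,1)$, where $\sum(a_i'^2+s_i^2)\le C\vartheta(m)^2$. Thus
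\[
\log\ell=\sum_i\Big[\frac{s_i(z_i^2-1)}{2(1+s_i)}+\frac{a_i'z_i}{1+s_i}+O(a_i'^2+s_i^2)\Big],
\]
with deterministic error terms. For small $c_p$, direct integration gives $\|\ell\|_{2p}\le C$. Moments of Gaussian polynomials of degree two are equivalent, so $\|\log\ell\|_{2p}\le C\vartheta(m)$. The result follows from $|\ell-1|\le(1+\ell)|\log\ell|$.
\end{proof}

From now on we fix $p\ge12$. Let $t_*$ be the smallest positive multiple of $\eps$ with $\vartheta(t_*/2)\le c_{4p}$. Since $m|Ae^{mA/2}x_0|$ is at most $|x_0|$ and tends to $0$ with $m$,
\begin{equation}\label{tstar}
4\eps^{2/3}\le t_*\le C\sqrt\eps,\qquad t_*=o(\sqrt\eps).
\end{equation}
Define the nonincreasing function
\[
\omega_\eps(r)=\eps^{3/4}+\eps^{-1/4}\sup\big\{\|\mathsf f(Z_s,Z_{s'})\|_{4p}:\ r/2\le s\le s'\le s+\eps\big\}.
\]

\begin{lemma}\label{incr}
If $t_*/2\le s\le s'\le s+\eps$, then $\|\mathsf d_{n,k}(Z_s,Z_{s'})\|_{4p}\le C_n\eps^{1/4}$. In particular $\omega_\eps\le C$ on $[t_*,\infty)$. Moreover, $\omega_\eps(r)\to0$ as $\eps\to0$ for each $r>0$.
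\end{lemma}

\begin{proof}
Write $s=m-\sigma$ and $s'=m+\sigma$. Given $Z_m=w$, the variables $Z_s$ and $Z_{s'}$ are independent. Their joint law has density $\ell(w,\cdot)$ with respect to the law of $(\tilde Z^w_\sigma,Z^w_\sigma)$. The first claim follows from the Cauchy--Schwarz inequality, Lemma \ref{rev} and \eqref{camp}.

The stationary process is reversible. So for it, the pair $(Z_s,Z_{s'})$ has the law of $(\tilde Z^x_\sigma,Z^x_\sigma)$ with $x\sim\gamma$, and \eqref{little} applies. For $s\ge r/2$, the law of our pair has density $m_{s,x_0}(Z_s)$ with respect to the stationary one. The last claim now follows from \eqref{mehler} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The frozen equation and exponential ergodicity}

We need to allow time dependent drifts. Let $\beta:[0,\infty)\times H\to H$ be Borel with $|\beta|\le\sqrt\pi K$. Let $P_{s,t}$ be the transition operators of $dV_r=(AV_r+\beta_r(V_r))dr+dW_r$, and let $P^*_{s,t}$ denote their action on densities with respect to $\gamma$. Put $\mathsf k(u)=u^{-7/8}e^{-cu}$.

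\begin{lemma}\label{mix}
The following hold for $1<n<\infty$, with constants independent of $\beta$.

(i) We have $|P^*_{s,t}\rho|_n\le C|\rho|_n$. If $\gamma(\rho)=0$, then $|P^*_{s,t}\rho|_n\le Ce^{-c(t-s)}|\rho|_n$. By duality,
\[
|P_{s,t}g|_n\le C|g|_n,\qquad|P_{s,t}g-\gamma(P_{s,t}g)|_n\le Ce^{-c(t-s)}|g|_n .
\]

(ii) If $V_0=y$ and $t\ge1$, the law of $V_t$ has a density with $L^n(\gamma)$ norm at most $C(|y|)$.

(iii) For $n\ge2$, $|DP_{s,t}g|_{n,+}\le C\mathsf k(t-s)|g|_n$.

(iv) If $\beta'$ is a second such drift, with operators $P'_{s,t}$, then
\[
|P^*_{s,t}\rho-(P'_{s,t})^*\rho|_2\le C|\rho|_4\int_s^t\mathsf k(t-r)\,|\beta_r-\beta'_r|_{4,-}\,dr.
\]
\end{lemma}

\begin{proof}
(i) We adapt the proof of Harris' theorem in \cite{HM} to $L^n(\gamma)$. By Girsanov's theorem and H\"older's inequality, for $a>1$ and bounded $t-s$,
\begin{equation}\label{gir}
|P_{s,t}g|\le C(T_{t-s}|g|^a)^{1/a},\qquad P_{s,t}\mathbf 1_E\ge c\,(T_{t-s}\mathbf 1_E)^2 .
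\end{equation}
So $P_{s,t}$ and $P^*_{s,t}$ are bounded on each $L^n(\gamma)$ over bounded times. Nelson's theorem \cite{N} states that $|T_1h|_{1+(n-1)e^2}\le|h|_n$. With \eqref{gir} and duality, it gives $|P^*_{s,s+1}\rho|_n\le C|\rho|_{n_0}$ for some $n_0\in(1,n)$. By interpolation, this is at most $\frac12|\rho|_n+C_1|\rho|_1$. Since $P^*$ contracts $L^1$, iteration yields
\begin{equation}\label{LY}
|P^*_{s,s+j}\rho|_n\le\tfrac12|\rho|_n+2C_1|\rho|_1,\qquad j\ge1 .
\end{equation}
This proves the first bound.

Let $n'$ be conjugate to $n$. By the spectral gap of $T_t$, we can fix $j$ such that $16C_1|T_j\mathbf 1_E-\gamma(E)|_{n'}\le1/4$ for all Borel sets $E$. Write $P=P_{s,s+j}$, and let $\rho\ne0$ satisfy $\gamma(\rho)=0$.

Suppose first that $|\rho|_n\le8C_1|\rho|_1$. The probability densities $\rho_\pm=2\rho^\pm/|\rho|_1$ have $L^n$ norm at most $16C_1$. For $E=\{P^*\rho>0\}$,
\[
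|P^*\rho|_1=|\rho|_1\big(1-\gamma(\rho_+P\mathbf 1_{E^c})-\gamma(\rho_-P\mathbf 1_E)\big).
\]
One of $E,E^c$ has measure at least $1/2$; call it $E'$. Then $\gamma(\rho_\pm T_j\mathbf 1_{E'})\ge1/4$. By \eqref{gir} and Jensen's inequality, $|P^*\rho|_1\le(1-c_1)|\rho|_1$ for some $c_1>0$. Put $\kappa=c_1/(4C_1)$. Using \eqref{LY},
\[
|P^*\rho|_1+\kappa|P^*\rho|_n\le(1-\tfrac{c_1}2)|\rho|_1+\tfrac\kappa2|\rho|_n .
\]
If instead $|\rho|_n>8C_1|\rho|_1$, then \eqref{LY} gives $|P^*\rho|_n\le\frac34|\rho|_n$, and so
\[
|P^*\rho|_1+\kappa|P^*\rho|_n\le(1-\tfrac{c_1}4)|\rho|_1+\tfrac{7\kappa}8|\rho|_n .
\]
Thus $P^*$ strictly contracts the norm $|\cdot|_1+\kappa|\cdot|_n$ on centered functions. This proves (i).

(ii) At $t=1$ this follows from \eqref{gir} and \eqref{mehler}. For $t>1$ use (i).

(iii) For bounded $g$, a contraction argument based on \eqref{grad} solves
\begin{equation}\label{mild}
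w_r=T_{t-r}g+\int_r^tT_{r'-r}\la\beta_{r'},Dw_{r'}\ra dr'
\end{equation}
with $\|Dw_r\|_\infty\le C(t-r)^{-1/2}$ on bounded time intervals. By Lemma \ref{ito}, $w_r=P_{r,t}g$. Let $t-r\le1$. Estimate \eqref{gradn} and the singular Gronwall inequality give $|Dw_r|_n\le C(t-r)^{-1/2}|g|_n$. Inserting this in \eqref{mild} gives $|Dw_r|_{n,+}\le C(t-r)^{-7/8}|g|_n$. For $t-s>1$, apply this bound to $P_{s,s+1}$ acting on $P_{s+1,t}g-\gamma(P_{s+1,t}g)$, and use (i). General $g$ follow by density.

(iv) Apply Lemma \ref{ito} to $P'_{r,t}g$ along $V$, for bounded $g$. This gives
\[
\gamma\big(\rho\,(P_{s,t}g-P'_{s,t}g)\big)=\int_s^t\gamma\big(\la\beta_r-\beta'_r,DP'_{r,t}g\ra\,P^*_{s,r}\rho\big)dr .
\]
Now use H\"older's inequality with exponents $4,2,4$, together with (i) and (iii).
\end{proof}

Write $\cL^x=\cL+\la F^x,D\,\cdot\ra$, defined on the domain of $\cL$.

\begin{lemma}\label{poisson}
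Equation \eqref{frozen} has a unique invariant probability measure $\mu^x=\rho^x\gamma$. Its density is positive almost everywhere, and
\begin{equation}\label{rholip}
|\rho^x|_n\le C_n,\qquad|\rho^x-\rho^{x'}|_2\le C\,\mathsf f(x,x').
\end{equation}
Let $g$ be a bounded Borel function on $H\times H$, and put $g^x=g(x,\cdot)$, $G^x=g^x-\mu^x(g^x)$ and $\Phi^x=\int_0^\infty P^x_tG^xdt$. For every $n\ge4$, the function $\Phi^x$ belongs to the domain of $\cL$ in $L^n(\gamma)$, and
\begin{equation}\label{phi}
\cL^x\Phi^x=-G^x,\qquad|\Phi^x|_n+|D\Phi^x|_{n,+}\le C\|g\|_\infty,\qquad\mu^x(|D\Phi^x|^2)=2\mu^x(G^x\Phi^x).
\end{equation}
The function $\Theta^{x,x'}=\cL^x\Phi^{x'}+G^x$ satisfies $\mu^x(\Theta^{x,x'})=0$, and
\begin{equation}\label{philip}
|\Theta^{x,x'}|_n+|\Phi^x-\Phi^{x'}|_n\le C\big(|g^x-g^{x'}|_n+\|g\|_\infty\,\mathsf f_{2n}(x,x')\big).
\end{equation}
\end{lemma}

\begin{proof}
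By Lemma \ref{mix}(i), $(P^x_t)^*1$ converges in every $L^n(\gamma)$ to an invariant density $\rho^x$. Uniqueness follows from (i) and (ii), positivity from \eqref{gir}, and \eqref{rholip} from (i) and (iv). It also follows from (i) that $|P^x_tG|_n\le Ce^{-ct}|G|_n$ whenever $\mu^x(G)=0$. Together with (iii), this gives the bounds in \eqref{phi}.

Taking Laplace transforms in \eqref{mild}, we see that $\Phi_\alpha=\int_0^\infty e^{-\alpha t}P^x_tG^xdt$ satisfies $(\alpha-\cL)\Phi_\alpha=G^x+\la F^x,D\Phi_\alpha\ra$. Since $\cL$ is closed, letting $\alpha\to0$ gives $\cL^x\Phi^x=-G^x$. The last identity in \eqref{phi} follows by applying It\^o's formula to $\Phi^x(Y_t)^2$ along the stationary solution of \eqref{frozen}.

We have $\Theta^{x,x'}=G^x-G^{x'}+\la F^x-F^{x'},D\Phi^{x'}\ra$, so its bound follows from \eqref{rholip} and \eqref{phi}. The function $u=\Phi^x-\Phi^{x'}$ satisfies $\cL^xu=-\Theta^{x,x'}$. Lemma \ref{ito} then gives $u=P^x_tu+\int_0^tP^x_r\Theta^{x,x'}dr$. Integrating against $\mu^x$ shows that $\mu^x(\Theta^{x,x'})=0$. Letting $t\to\infty$ and using $\mu^x(\Phi^x)=\mu^{x'}(\Phi^{x'})=0$, we get
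\[
u=(\mu^{x'}-\mu^x)(\Phi^{x'})+\int_0^\infty P^x_r\Theta^{x,x'}dr .
\]
This proves \eqref{philip}.
\end{proof}

By Girsanov's formula all these objects are Borel in $x$, and we choose jointly Borel versions. Taking $g=\la B,h\ra$ in \eqref{phi} shows that $\la\Sigma(x)h,h\ra=\mu^x(|D\Phi^x|^2)\in[0,C|h|^2]$.

\subsection{Averaged equation and Zvonkin transformation}

\begin{lemma}\label{zvonkin}
For $\lambda$ large enough, depending only on $K$ and $d$, equation \eqref{uk} has for each $k$ a solution $u_k\in C^2_b(H)$ of the form considered in Lemma \ref{ito}(ii), with
\[
\|Du_k\|_\infty\le C\lambda_k^{-3/4},\qquad\sum_k\|Du_k\|_\infty^2\le\frac14,\qquad\sup_x\big(|Du_k(x)|_++\|D^2u_k(x)\|\big)\le C .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Banach space of bounded Borel functions on $H$ for which
\[
\|h\|_{\mathcal C}=\|h\|_\infty+\sup_{x,\sigma}\sigma^{-1/4}\|h(Z^x_\sigma)-h(\tilde Z^x_\sigma)\|_2<\infty .
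\]
For $\alpha\ge1$ put $u=R_\alpha h=\int_0^\infty e^{-\alpha t}T_th\,dt$. By \eqref{grad} and dominated convergence, $u\in C^2_b(H)$ and
\begin{equation}\label{res}
\alpha^{3/4}|Du|+\alpha^{3/8}|Du|_++\alpha^{1/4}\|D^2u\|\le C\|h\|_{\mathcal C}.
\end{equation}
By \eqref{rholip},
\[
|\bar B(x)-\bar B(x')|_-+|\la\bar B(x)-\bar B(x'),e_k\ra|\le C\,\mathsf d_{4,k}(x,x').
\]
So \eqref{camp} gives $\|\la\bar B,e_k\ra\|_{\mathcal C}\le C$. The increment of $\la\bar B,Du\ra$ between $x$ and $x'$ is at most
\[
|\bar B(x)-\bar B(x')|_-\,|Du(x)|_++C\|D^2u\|_\infty|x-x'|.
\]
Hence $\|\la\bar B,DR_\alpha h\ra\|_{\mathcal C}\le C\alpha^{-1/4}\|h\|_{\mathcal C}$. For large $\lambda$, the map $h\mapsto\la\bar B,e_k\ra+\la\bar B,DR_{\lambda+\lambda_k}h\ra$ therefore has a fixed point $h_k$ with $\|h_k\|_{\mathcal C}\le C$. Set $u_k=R_{\lambda+\lambda_k}h_k$. The estimates follow from \eqref{res}, because $\sum_k(\lambda+\lambda_k)^{-3/2}\to0$ as $\lambda\to\infty$.
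\end{proof}

We fix such a $\lambda$ and put $U=\sum_ku_ke_k$, so that $\|DU\|\le1/2$. For a sequence $N=(N^k)$ of continuous real processes starting at $0$, write
\[
(\cS N)_t=\sum_ke_k\int_0^te^{-\lambda_k(t-s)}dN^k_s .
\]
The $k$th integral is $e^{-\lambda_kt}N^k_t+\lambda_k\int_0^te^{-\lambda_k(t-s)}(N^k_t-N^k_s)ds$. It is bounded by $C\lambda_k^{-3/10}$ times the $3/10$-H\"older seminorm of $N^k$. Since $2/5-1/p>3/10$, Kolmogorov's criterion shows that
\begin{equation}\label{S}
\|N^k_t-N^k_s\|_p\le L_k|t-s|^{2/5}\quad\Longrightarrow\quad\Big\|\sup_{t\le T}|(\cS N)_t|\Big\|_p\le C\Big(\sum_k\lambda_k^{-3/5}L_k^2\Big)^{1/2}.
\end{equation}
Note that $\sum_k\lambda_k^{-3/5}<\infty$. Let $\mathcal H_p$ be the space of continuous adapted $H$-valued processes with norm $\|\sup_{t\le T}|\zeta_t|\|_p$.

\begin{lemma}\label{linear}
Let $a^k_t\in H$ be continuous and adapted, with $|a^k_t|\le\|Du_k\|_\infty$. Let $J^k_t$ be progressive operators with $\|J^k_t\|\le C$. For every $R\in\mathcal H_p$, the system
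\begin{equation}\label{L}
\la\zeta_t,e_k+a^k_t\ra=\int_0^te^{-\lambda_k(t-s)}\big[(\lambda+2\lambda_k)\la a^k_s,\zeta_s\ra ds+\la J^k_s\zeta_s,dW^1_s\ra\big]+\la R_t,e_k\ra,\quad k\ge1,
\end{equation}
has a unique solution $\zeta\in\mathcal H_p$, and $\|\zeta\|_{\mathcal H_p}\le C\|R\|_{\mathcal H_p}$.
\end{lemma}

\begin{proof}
The left side is the $k$th coordinate of $(I+a_t)\zeta_t$, where $\|a_t\|\le1/2$. By H\"older's inequality, the Lebesgue integral is at most $C\lambda_k^{1/4-11/12}(\int_0^t|\zeta_s|^pds)^{1/p}$, which is square summable in $k$. Since $1/2-1/p\ge2/5$, the martingales $N^k=\int\la J^k\zeta,dW^1\ra$ satisfy the hypothesis of \eqref{S} on $[0,t]$ with $L_k=C(\int_0^t\E|\zeta_s|^pds)^{1/p}$. Consequently
\[
\E\sup_{s\le t}|\zeta_s|^p\le C\int_0^t\E|\zeta_s|^pds+C\,\E\sup_{s\le t}|R_s|^p .
\]
Gronwall's inequality gives the bound and uniqueness. The same estimate shows that Picard's iteration converges.
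\end{proof}

Suppose that $dV=(AV+\bar B(V)+\beta)dt+dW^1$, with $\beta$ bounded and progressive. By Lemma \ref{ito} and \eqref{uk}, the process $z^k=\la V,e_k\ra+u_k(V)$ satisfies
\[
dz^k=\big[-\lambda_kz^k+(\lambda+2\lambda_k)u_k(V)\big]dt+\la e_k+Du_k(V),\beta\,dt+dW^1\ra .
\]
Let $V_0=x_0$ and let $\bar X$ solve \eqref{avg}. Subtracting the two mild formulas, we find that the bounded process $\zeta=V-\bar X$ solves \eqref{L} with
\begin{equation}\label{coef}
\begin{gathered}
a^k=\int_0^1Du_k(\bar X+\theta\zeta)d\theta,\qquad J^k=\int_0^1D^2u_k(\bar X+\theta\zeta)d\theta,\\
R_t=\int_0^te^{(t-s)A}(I+DU(V_s))\beta_s\,ds .
\end{gathered}
\end{equation}
Taking $\beta=0$ proves pathwise uniqueness for \eqref{avg}. Weak existence follows from Girsanov's theorem. Weak existence and pathwise uniqueness imply that there is a strong solution, given by a measurable function of $W^1$; this is the Yamada--Watanabe theorem for mild solutions \cite{O}. The first assertion of Theorem \ref{thm1} is proved.

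\subsection{The fluctuation estimate}

We drop the superscript $\eps$ from $X$ and $Y$. Apply Lemma \ref{poisson} to
\[
g_k(x,y)=\la e_k+Du_k(x),B(x,y)\ra,
\]
and denote the resulting functions by $G^x_k$, $\Phi^x_k$ and $\Theta^{x,x'}_k$. By Lemma \ref{zvonkin}, $\|g_k\|_\infty\le C$ and $|g_k^x-g_k^{x'}|_n\le C\mathsf d_{n,k}(x,x')$. Hence
\begin{equation}\label{lipk}
|\Theta_k^{x,x'}|_{4p}+|\Phi^x_k-\Phi^{x'}_k|_{4p}\le C\,\mathsf d_{8p,k}(x,x').
\end{equation}
Put $t_j=j\eps$ and $r(\eps)=\lfloor r/\eps\rfloor\eps$, and define
\begin{gather*}
M^{\eps,k}_t=\int_{t_*}^{t\vee t_*}\big\la D\Phi_k^{X_{r(\eps)}}(Y_r),dW^2_r\big\ra,\\
\Gamma_{kl}(x)=\mu^x\big(\la D\Phi^x_k,D\Phi^x_l\ra\big)=\big\la\Sigma(x)(e_k+Du_k(x)),e_l+Du_l(x)\big\ra .
\end{gather*}

\begin{proposition}\label{fluct}
There are numbers $\delta_\eps\le C$, tending to $0$ with $\eps$, such that for all $k,l$ and $t_*\le s\le t\le T$,
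\begin{gather}
\|M^{\eps,k}_t-M^{\eps,k}_s\|_p\le C(t-s)^{1/2},\label{F1}\\
\Big\|\int_s^tG_k^{X_r}(Y_r)dr-\sqrt\eps\,(M^{\eps,k}_t-M^{\eps,k}_s)\Big\|_p\le C\delta_\eps\sqrt\eps\,(t-s)^{2/5},\label{F2}\\
\Big\|\la M^{\eps,k},M^{\eps,l}\ra_t-\int_{t_*}^t\Gamma_{kl}(X_{r(\eps)})dr\Big\|_p\le C\eps^{1/4}.\label{F3}
\end{gather}
\end{proposition}

\begin{proof}
We omit the index $k$ and argue in five steps.

\smallskip\noindent\textbf{Step 1: Change of measure.}
Let $\mathbb Q$ be the Girsanov measure under which $W^1+\int B(X,Y)dt$ and $W^2$ are independent Wiener processes. The density $d\mathbb P/d\mathbb Q$ is bounded in $L^2(\mathbb Q)$ uniformly in $\eps$. It therefore suffices to prove the estimates in $L^{2p}(\mathbb Q)$. All expectations and norms in this proof refer to $\mathbb Q$.

Under $\mathbb Q$, the process $X$ has the law of $Z=Z^{x_0}$. Given the whole path of $X$, the process $W^2$ is still a Wiener process, and $u\mapsto Y_{\eps u}$ is the process of Lemma \ref{mix} with $\beta_u=F^{X_{\eps u}}$. To see this, remove $F$ by a second change of measure. Then $X$ and $Y$ become independent, and for each fixed path of $X$ the density of $\mathbb Q$ is the Girsanov density of that process.

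Let $\nu_r=\rho_r\gamma$ be the law of $Y_r$ given $X$. Lemma \ref{mix}(ii) gives $|\rho_r|_n\le C_n$ for $r\ge\eps$. For a random function $\chi$ determined by $X$, it follows that
\begin{equation}\label{cond}
\E\big(|\chi(Y_r)|^{2p}\,\big|\,X\big)^{1/(2p)}\le C|\chi|_{4p}.
\end{equation}
With \eqref{phi} and the Burkholder--Davis--Gundy inequality, this proves \eqref{F1}.

\smallskip\noindent\textbf{Step 2: Two consequences of mixing.}
Let $r\ge t_*$. On $[r/2,r]$, compare the conditional dynamics of $Y$ with the dynamics frozen at $X_r$. Lemma \ref{mix}(i) and (iv) give
\[
|\rho_r-\rho^{X_r}|_2\le Ce^{-cr/\eps}+C\int_0^{r/(2\eps)}\mathsf k(u)\,\mathsf f(X_{r-\eps u},X_r)du .
\]
The first term is at most $C\eps$ by \eqref{tstar}. By the triangle inequality, $\|\mathsf f(X_{r-\eps u},X_r)\|_{4p}\le(1+u)\eps^{1/4}\omega_\eps(r)$. Hence
\begin{equation}\label{lag}
\big\||\rho_r-\rho^{X_r}|_2\big\|_{4p}\le C\eps^{1/4}\omega_\eps(r).
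\end{equation}

Next fix $u\in[0,\eps)$, and let $r_j=t_j+u\in[t_*,T]$ for $j$ in an interval of integers. If the random functions $\chi_j$ are determined by $X$, then
\begin{equation}\label{sum}
\Big\|\sum_j\big(\chi_j(Y_{r_j})-\nu_{r_j}(\chi_j)\big)\Big\|_{2p}\le C\Big(\sum_j\big\||\chi_j|_{4p}\big\|_{2p}^2\Big)^{1/2}.
\end{equation}
Indeed, let $\mathcal G_j$ be generated by $X$ and by those $Y_{r_{j'}}$ with $j'\le j$ and $j'$ in the interval. The $j$th summand equals $\sum_{l\ge0}\Delta_{j,l}$, where
\[
\Delta_{j,l}=\E(\chi_j(Y_{r_j})|\mathcal G_{j-l})-\E(\chi_j(Y_{r_j})|\mathcal G_{j-l-1}).
\]
Lemma \ref{mix}(i) and \eqref{cond} give $\|\Delta_{j,l}\|_{2p}\le Ce^{-cl}\||\chi_j|_{4p}\|_{2p}$. For fixed $l$, the $\Delta_{j,l}$ are martingale differences in $j$. Apply Burkholder's inequality and sum over $l$.

Now take $\chi_j=\la D\Phi_k^{X_{t_j}},D\Phi_l^{X_{t_j}}\ra$ in \eqref{sum} and integrate over $u$. This shows that the bracket in \eqref{F3} is within $C\sqrt\eps$ of the integral of its conditional mean given $X$. By \eqref{lag}, \eqref{rholip} and Lemma \ref{incr}, replacing $\nu_r$ by $\mu^{X_{r(\eps)}}$ costs at most $C\eps^{1/4}$. This proves \eqref{F3}.

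\smallskip\noindent\textbf{Step 3: Decomposition.}
On a time interval of length $h\le\eps$, both terms in \eqref{F2} have norm at most $C\sqrt{\eps h}\le C\eps^{3/5}h^{2/5}$. We will take $\delta_\eps\ge\eps^{1/20}$, so it remains to treat $s=t_i<t=t_{i'}$.

Write $X_j=X_{t_j}$, $\Phi_j=\Phi^{X_j}$, $\Xi_j=\Phi_j-\Phi_{j-1}$ and $\Theta_r=\Theta^{X_r,X_{r(\eps)}}$. For $r\in[t_j,t_{j+1})$ we have $\cL^{X_r}\Phi_j=-G^{X_r}+\Theta_r$. Conditionally on $X$, apply Lemma \ref{ito}(ii) to $\Phi_j(Y_r)$ on each such interval, and sum. This gives
\begin{equation}\label{dec}
\begin{aligned}
\int_s^tG^{X_r}(Y_r)dr-\sqrt\eps(M^\eps_t-M^\eps_s)={}&\eps\big[\Phi_i(Y_s)-\Phi_{i'}(Y_t)\big]\\
&+\int_s^t\Theta_r(Y_r)dr+\eps\sum_{j=i+1}^{i'}\Xi_j(Y_{t_j}).
\end{aligned}
\end{equation}
The first term on the right has norm at most $C\eps\le C\eps^{3/5}(t-s)^{2/5}$. By \eqref{lipk} and Lemma \ref{incr},
\begin{equation}\label{small}
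\big\||\Theta_r|_{4p}\big\|_{4p}+\big\||\Xi_j|_{4p}\big\|_{4p}\le C\eps^{1/4}.
\end{equation}
By \eqref{sum}, we may therefore replace $\Theta_r(Y_r)$ by $\nu_r(\Theta_r)$ and $\Xi_j(Y_{t_j})$ by $\nu_{t_j}(\Xi_j)$. The error is at most $C\eps^{5/4}(i'-i)^{1/2}=C\eps^{3/4}(t-s)^{1/2}$.

\smallskip\noindent\textbf{Step 4: The quadratic terms.}
Define
\[
\Psi(x',x)=\tfrac12(\mu^x+\mu^{x'})(\Phi^x-\Phi^{x'}),\qquad\Psi_j=\Psi(X_{j-1},X_j).
\]
Since $\mu^{X_r}(\Theta_r)=0$, we have
\begin{align*}
\nu_r(\Theta_r)&=(\nu_r-\mu^{X_r})(\Theta_r),\\
\nu_{t_j}(\Xi_j)-\Psi_j&=(\nu_{t_j}-\mu^{X_j})(\Xi_j)+\tfrac12(\mu^{X_j}-\mu^{X_{j-1}})(\Xi_j).
\end{align*}
Each term on the right pairs two small quantities. By \eqref{lag}, \eqref{rholip} and \eqref{small}, the two lines have $L^{2p}$ norm at most $C\sqrt\eps\,\omega_\eps(r)$ and $C\sqrt\eps\,\omega_\eps(t_j)$ respectively. As $\omega_\eps$ is nonincreasing, their total contribution to \eqref{dec} is at most
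\[
C\sqrt\eps\int_s^t\omega_\eps(r)dr\le C\sqrt\eps\,(t-s)^{1/2}\|\omega_\eps\|_{L^2(t_*,T)} .
\]

\smallskip\noindent\textbf{Step 5: The antisymmetric term.}
It remains to bound $\eps\sum_j\Psi_j$. The function $\Psi$ is bounded and antisymmetric. By \eqref{lipk} and Lemma \ref{incr}, $\|\Psi(Z_r,Z_{r+\eps})\|_{4p}\le C\eps^{1/4}$ for $r\ge t_*$. Put $\psi(w)=\E\Psi(w,Z^w_\eps)$. The Markov property gives
\[
\E(\Psi_j\,|\,X_r,\ r\le t_{j-1})=\psi(X_{j-1}).
\]
Use the Markov property in reverse time, Lemma \ref{rev} with $m=t_j$ and $\sigma=\eps$, and antisymmetry. They give
\[
\E(\Psi_j\,|\,X_r,\ r\ge t_j)=-\psi(X_j)+\mathsf r_j,\qquad
\mathsf r_j=\E\big[\Psi(w,Z^w_\eps)(1-\ell(w,Z^w_\eps))\big]\Big|_{w=X_j},
\]
and $\|\mathsf r_j\|_{2p}\le C\eps^{1/4}\vartheta(t_j)$. Now write
\[
2\Psi_j=\big[\Psi_j-\psi(X_{j-1})\big]+\big[\Psi_j+\psi(X_j)-\mathsf r_j\big]+\big[\psi(X_{j-1})-\psi(X_j)\big]+\mathsf r_j .
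\]
The first bracket is a forward martingale difference and the second is a backward one. Both have norm at most $C\eps^{1/4}$. The third bracket telescopes. Burkholder's inequality yields
\[
\Big\|\eps\sum_{j=i+1}^{i'}\Psi_j\Big\|_{2p}\le C\eps^{3/4}(t-s)^{1/2}+C\eps+C\eps^{1/4}\int_s^t\vartheta(r)dr .
\]
On $[t_*,T]$ we have $\vartheta(r)\le\min(1,C\sqrt\eps/r)\le C\eps^{3/10}r^{-3/5}$. So the last term is at most $C\eps^{11/20}(t-s)^{2/5}$.

Collecting these bounds proves \eqref{F2} with $\delta_\eps=\eps^{1/20}+\|\omega_\eps\|_{L^2(t_*,T)}$. By Lemma \ref{incr} and dominated convergence, $\delta_\eps\le C$ and $\delta_\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

It suffices to consider $p\ge12$. Take $V=X$ and $\beta=B(X,Y)-\bar B(X)$ in \eqref{coef}. Then $\zeta=X-\bar X$ solves \eqref{L} with $R=R'+\cS N$, where
\[
R'_t=\int_0^{t\wedge t_*}e^{(t-s)A}(I+DU(X_s))\beta_s\,ds,\qquad N^k_t=\int_{t_*}^{t\vee t_*}G_k^{X_r}(Y_r)dr .
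\]
Clearly $|R'_t|\le Ct_*$. By \eqref{S}, \eqref{F1} and \eqref{F2},
\begin{equation}\label{Rest}
\|\cS M^\eps\|_{\mathcal H_p}\le C,\qquad\|R-\sqrt\eps\,\cS M^\eps\|_{\mathcal H_p}\le C(t_*+\delta_\eps\sqrt\eps).
\end{equation}
With \eqref{tstar}, this gives $\|R\|_{\mathcal H_p}\le C\sqrt\eps$. Lemma \ref{linear} then gives $\|X-\bar X\|_{\mathcal H_p}\le C\sqrt\eps$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $\cT R$ be the solution of \eqref{L} with coefficients $\bar a^k=Du_k(\bar X)$ and $\bar J^k=D^2u_k(\bar X)$. Put
\[
M^k_t=\int_0^t\big\la\Sigma(\bar X_s)^{1/2}(e_k+Du_k(\bar X_s)),d\tilde W_s\big\ra .
\]
These martingales satisfy \eqref{F1} on $[0,T]$. By Lemma \ref{linear}, which holds for every $p\ge12$, equation \eqref{limit} has the unique solution $\eta=\cT\cS M$. Write $\eta^\eps=(X-\bar X)/\sqrt\eps$.

\smallskip\noindent\textbf{Step 1: Linearization.}
The process $\eta^\eps$ solves \eqref{L} with the coefficients \eqref{coef} and the forcing $R/\sqrt\eps$. By Theorem \ref{thm1} and the continuity of $D^2u_k$, for each $k$ we have in probability
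\[
\sup_{t\le T}|a^k_t-\bar a^k_t|\to0,\qquad\int_0^T\|J^k_t-\bar J^k_t\|^{2p}dt\to0 .
\]
Move the terms containing $a^k-\bar a^k$ and $J^k-\bar J^k$ into the forcing. They tend to $0$ in $\mathcal H_p$. This follows from the estimates in the proof of Lemma \ref{linear}, the boundedness of $\eta^\eps$ in $\mathcal H_{2p}$, and dominated convergence in $k$. Moreover $R/\sqrt\eps-\cS M^\eps\to0$ in $\mathcal H_p$, by \eqref{Rest} and \eqref{tstar}. Hence
\begin{equation}\label{lin}
\|\eta^\eps-\cT\cS M^\eps\|_{\mathcal H_p}\to0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Convergence of the martingales.}
Fix $r>0$. By Girsanov's theorem and \eqref{mehler}, for small $\eps$ both $X_{r(\eps)}$ and $\bar X_r$ lie in a Borel set $E$ with probability at most $C_r\gamma(E)^{1/4}$. Also $X_{r(\eps)}-\bar X_r\to0$ in probability. Approximating $\Gamma_{kl}$ in $\gamma$-measure by uniformly bounded continuous functions, we get $\E|\Gamma_{kl}(X_{r(\eps)})-\Gamma_{kl}(\bar X_r)|\to0$. So \eqref{F3} implies
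\[
\la M^{\eps,k},M^{\eps,l}\ra_t-\int_0^t\Gamma_{kl}(\bar X_r)dr\to0\quad\text{in probability}.
\]
Let $v^k$ be deterministic step functions, only finitely many of them nonzero, and put $I^\eps=\sum_k\int v^kdM^{\eps,k}$. Then $\la I^\eps\ra_T-\Lambda\to0$ in probability, where $\Lambda=\sum_{k,l}\int_0^Tv^kv^l\Gamma_{kl}(\bar X_r)dr$ is a bounded functional of $W^1$.

Stop $I^\eps$ when its bracket reaches $\|\Lambda\|_\infty+1$, and let $\mathcal E=\exp(\mathrm iI^\eps+\frac12\la I^\eps\ra)$ for the stopped process. Then $\mathcal E-1$ is a bounded stochastic integral with respect to $W^2$. If $\phi$ is a bounded functional of $W^1$, then $\phi e^{-\Lambda/2}$ is a constant plus a stochastic integral with respect to $W^1$. Therefore $\E[\phi e^{-\Lambda/2}\mathcal E_T]=\E[\phi e^{-\Lambda/2}]$. It follows that, for the unstopped process,
\[
\E\big[\phi\,e^{\mathrm iI^\eps_T}\big]\to\E\big[\phi\,e^{-\Lambda/2}\big].
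\]
Thus the finite dimensional distributions of $M^\eps$ converge to those of $M$, jointly with any measurable function of $W^1$ with values in a Polish space.

\smallskip\noindent\textbf{Step 3: Passage to the limit.}
For an integer $n$, let $h=T/n$ and $\varphi_j(t)=((t/h-j)\vee0)\wedge1$. Define the adapted approximation
\[
(\Pi_nM)^k=\mathbf 1_{\{k\le n\}}\sum_{j=1}^{n-1}\big(M^k_{jh}-M^k_{(j-1)h}\big)\varphi_j .
\]
For $k\le n$, the increments of $M^k-(\Pi_nM)^k$ have $L^p$ norm at most $C(h\wedge|t-s|)^{1/2}\le Ch^{1/10}|t-s|^{2/5}$. By \eqref{S} and Lemma \ref{linear},
\begin{equation}\label{approx}
\|\cT\cS(M-\Pi_nM)\|_{\mathcal H_p}\le Ch^{1/10}+C\Big(\sum_{k>n}\lambda_k^{-3/5}\Big)^{1/2}.
\end{equation}
The same holds for $M^\eps$, uniformly in $\eps$.

Let $\Upsilon^{k,j}$ be the image under $\cT\cS$ of the sequence whose only nonzero entry is $\varphi_j$, in position $k$. By Picard's iteration it is a measurable function of $W^1$. It vanishes on $[0,jh]$, so linearity and uniqueness in Lemma \ref{linear} give
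\[
\cT\cS\Pi_nM=\sum_{k\le n,\ j<n}\big(M^k_{jh}-M^k_{(j-1)h}\big)\Upsilon^{k,j},
\]
and likewise for $M^\eps$. By Step 2, $(\bar X,\cT\cS\Pi_nM^\eps)$ converges in law to $(\bar X,\cT\cS\Pi_nM)$. Together with \eqref{lin} and \eqref{approx}, this proves the convergence in law. Given $W^1$, each $\cT\cS\Pi_nM$ is centered Gaussian, and hence so is $\eta$. The moments converge by Theorem \ref{thm1} and uniform integrability.

\smallskip\noindent\textbf{Step 4: The limit is nonzero.}
Suppose that $\eta=0$. Then $M=0$ by \eqref{limit}. Since $I+DU$ is invertible, $\Sigma(\bar X_r)=0$ almost surely for almost every $r$. The law of $\bar X_r$ is equivalent to $\gamma$, so $\Sigma(x)=0$ for $\gamma$-almost every $x$.

For such $x$ and any $k$, let $\Phi^x$ correspond to $g=\la B,e_k\ra$. By \eqref{phi} and the positivity of $\rho^x$, we have $D\Phi^x=0$. By the Gaussian Poincar\'e inequality $\Phi^x$ is constant, and so $G^x=0$. Therefore $B(x,y)=B(x,y')$ for $\gamma^{\otimes3}$-almost every $(x,y,y')$. For each $\xi$, the vector $(x(\xi),y(\xi),y'(\xi))$ has a positive density on $\R^{3d}$. By Fubini's theorem, $b$ agrees almost everywhere with a function of its first two arguments. \qed

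\section{Application to examples}

Let $d=1$, and take the reaction terms of \cite[Section 4]{SXX},
\[
b=\sin\big(\sqrt{|z|}+\sqrt{|z'|}\big),\qquad f=\tfrac12\cos\big(\sqrt{|z|}+|z'|\big).
\]
With white noise, the final estimate in the proof of \cite[Theorem 2.3]{SXX} bounds the $p$th moment of the error by $C\eps^\kappa$ with $\kappa<1/9$. Theorems \ref{thm1} and \ref{thm2} show that this moment is asymptotic to a positive multiple of $\eps^{p/2}$. The same conclusion holds for the threshold model
\[
b=\mathbf 1_{\{z'>z\}},\qquad f=K\operatorname{sgn}(z'-z),
\]
with arbitrarily large $K$. Here both terms are discontinuous, and the fast reaction is destabilizing.

The last example shows that the regularity in Theorem \ref{thm1} cannot be lowered. Let $d=2$ and $a\in(0,1/2)$. For $N\ge1$ put
\[
g_N(\xi,z)=N^a\mathbf 1_{[1,2]}(\xi)\cos(Nz_1),\qquad f_N=(g_N,0),\qquad b_N=(0,\,g_N\sin z_1').
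\]
As functions of the slow variable $z$, these coefficients are bounded in the H\"older--Besov space $B^{-a}_{\infty,\infty}$, uniformly in $N$. They are smooth in the fast variable $z'$.

\begin{proposition}\label{sharp}
Let $x_0=y_0=0$ and $N=L\eps^{-1/4}$, where $L$ is a sufficiently large constant. For the system with coefficients $b_N,f_N$ and all small $\eps$,
\[
\E|X^\eps_1-\bar X_1|\ge c_L\,\eps^{(1-a)/2}.
\]
\end{proposition}

\begin{proof}
The first components of $X^\eps$ and $\bar X$ are the same scalar Ornstein--Uhlenbeck process $Z$, started at $0$. Put $\varphi_t=\mathbf 1_{[1,2]}\cos(NZ_t)$ and
\[
m_t=N^a\int_0^{t/\eps}e^{uA}\varphi_{t-\eps u}\,du,\qquad\bar m_t=N^a\int_0^\infty e^{uA}\varphi_t\,du .
\]
Given $Z$, the first component of $Y^\eps_t(\xi)$ has law $N(m_t(\xi),v_{t/\eps}(\xi))$. Under $\mu^{\bar X_t}$ the corresponding law is $N(\bar m_t(\xi),v_\infty(\xi))$. So the second component of $\bar X_1-X^\eps_1$, tested against $\sin\xi$, has mean
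\begin{equation}\label{bias}
N^a\int_0^1\!\!\int_1^2e^{t-1}\sin\xi\;\E\Big[\varphi_t\big(e^{-v_\infty/2}\sin\bar m_t-e^{-v_{t/\eps}/2}\sin m_t\big)\Big](\xi)\,d\xi\,dt .
\end{equation}
We show that this is at least $cN^{2a-2}$. Times $t\le N^{-3}$ contribute $o(N^{2a-2})$, so let $t\ge N^{-3}$.

We first linearize the sines. Put $\kappa=(1-2a)/6$ and $\sigma=N^{-4+4\kappa}$, and recall that $p_u\le Cu^{-1/2}e^{-u/2}$. For $s\ge\sigma$, the mean of $\varphi_s(\xi')$ given $Z_{s-\sigma}$ is at most $\exp(-cN^{2\kappa})$ in absolute value, by \eqref{var}. Lemma \ref{key} therefore gives
\[
\|e^{uA}\varphi_s(\xi)\|_3\le Cu^{-1/2}e^{-u/2}N^{-1+\kappa}.
\]
The values of $u$ with $t-\eps u<\sigma$ exceed $N/(2L^4)$ for large $N$, and their contribution is negligible. Hence $\|m_t(\xi)\|_3+\|\bar m_t(\xi)\|_3\le CN^{a-1+\kappa}$ for large $N$. Replacing $\sin m_t$ and $\sin\bar m_t$ by $m_t$ and $\bar m_t$ changes \eqref{bias} by $O(N^{4a-3+3\kappa})=o(N^{2a-2})$.

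For $\xi,\xi'\in[1,2]$ and $s\le t$, put $V_\pm=\Var(Z_t(\xi)\pm Z_s(\xi'))$. Then
\[
\E\,\varphi_t(\xi)\varphi_s(\xi')=\tfrac12\big(e^{-N^2V_+/2}+e^{-N^2V_-/2}\big).
\]
For $s=t$ we have $V_-\le C|\xi-\xi'|$. The Green function is bounded below on $[1,2]^2$, so
\begin{equation}\label{low}
\E\,\varphi_t(\xi)\bar m_t(\xi)\ge cN^{a-2}.
\end{equation}

In general $V_\pm=\int_0^t|p_r(\xi,\cdot)\pm p_{r-t+s}(\xi',\cdot)|^2dr$, where $p_r=0$ for $r\le0$. The range $r\le t-s$ gives $V_\pm\ge c\sqrt{t-s}$. Now let $r\le c|\xi-\xi'|^2$ with $c$ small. Within distance $\sqrt r$ of $\xi$, the first kernel is at least $c'r^{-1/2}$. The second is at most $C/|\xi-\xi'|\le c'r^{-1/2}/2$. Hence also $V_\pm\ge c(|\xi-\xi'|\wedge\sqrt t)$. It follows that
\[
\E\,\varphi_t(\xi)\varphi_s(\xi')\le e^{-cN^2(\sqrt{t-s}+|\xi-\xi'|)}+e^{-c\sqrt N}.
\]
Since $N^2\sqrt\eps=L^2$, we obtain
\begin{align*}
0\le\E\,\varphi_t(\xi)m_t(\xi)&\le CN^{a-2}\int_0^\infty u^{-1/2}e^{-cL^2\sqrt u}du+CN^ae^{-c\sqrt N}\\
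&\le CL^{-2}N^{a-2}+CN^ae^{-c\sqrt N}.
\end{align*}
The constants here and in \eqref{low} do not depend on $L$, and $v_\infty$ is bounded. For large $L$ and small $\eps$, \eqref{bias} is therefore at least $cN^{2a-2}=cL^{2a-2}\eps^{(1-a)/2}$.
\end{proof}

\end{document}
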